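\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}\newcommand{\Z}{\mathbf{Z}}\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}\newcommand{\A}{\mathbf{A}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Ev}{\mathrm{Ev}}\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Sha}{\mathrm{Sha}}\newcommand{\spc}{\mathrm{sp}}
\newcommand{\sw}{\mathsf{w}}\newcommand{\sh}{\mathsf{h}}
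\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathscr{C}}\newcommand{\sE}{\mathscr{E}}
\newcommand{\sW}{\mathscr{W}}\newcommand{\sX}{\mathscr{X}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\m}{\mathfrak{m}}
\newcommand{\oB}{\overline{B}}\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ad}{ad}

\title{Shalika families and $p$-adic $L$-functions for $\GL(2n)$:\\
a short proof using a single cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera Salazar, Dimitrov, Graham, Jorza and Williams showed that a non-critical
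spin refinement of a symplectic cuspidal representation of $\GL(2n)$ deforms
uniquely over the pure weight space, and that its $p$-adic $L$-function deforms
with it. We give a short proof of both results. The $p$-adic $L$-function is
defined by one integral over one cycle. Its Euler factor at $p$ is obtained, for
all characters at once, from the Godement--Jacquet functional equation, and its
factor at infinity from the Capelli identity. The proof of \'etaleness works in
any tame level, with no change of level.
\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Motivation}
An explicit reciprocity law typically involves a value of a $p$-adic
$L$-function outside its range of interpolation. One way to control such a value
is to deform the weight until it becomes a classical $L$-value. This is how
Loeffler and Zerbes \cite{LZ} approach the Bloch--Kato conjecture for
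$\mathrm{GSp}_4$, and the deformation they need is supplied by the main theorems
of \cite{BDGJW}. For a symplectic representation of $\GL_{2n}$, these give:
\begin{itemize}
\item[(A)] a unique $(n+1)$-dimensional family, in which symplectic points are dense;
\item[(B)] a $p$-adic $L$-function in $n+2$ variables over that family.
\end{itemize}
The purpose of this paper is to prove (A) and (B) by a much shorter route.

\subsection{Set-up and previous work}
Let $G=\GL_{2n}$ and $H=\GL_n\times\GL_n$. Let $\pi$ be a regular algebraic
cuspidal automorphic representation (RACAR) of $G(\A)$ of weight $\lambda$. It is
called a RASCAR if it has a Shalika model. Its critical values are the
$L(\pi,j+\half)$ with $j$ in
\[
\Crit(\lambda)=\{j\in\Z:-\lambda_n\le j\le-\lambda_{n+1}\}.
\]
Friedberg and Jacquet \cite{FJ93} expressed these values as periods over $H$.
\begin{itemize}
\item[--] Their algebraicity was studied in \cite{AG94,GR14}, and $p$-adic
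$L$-functions for ordinary $\pi$ were constructed in \cite{AG94,Geh18,DJR20}.
\item[--] In \cite{BDW}, Barrera Salazar, Dimitrov and Williams treated finite
slope and two weight variables, at parahoric level. Dimitrov and Jorza \cite{DJ}
extended this to parahoric-spherical $\pi$.
\item[--] All $n+1$ weight variables were reached in \cite{BDGJW}, at Iwahori level.
\end{itemize}
The proof in \cite{BDGJW} uses a tower of twisted cycles and norm relations
between its layers. It computes the zeta integral at $p$ twice: at Iwahori level
for ramified characters, using intertwining operators and the Ash--Ginzburg
integral, and at parahoric level for the trivial character. It imports the
archimedean period relation of \cite{JST}, and takes the local properties of
nearby classical points from the sequel \cite{BGW}.

\subsection{New input}

\subsubsection{One cycle}
For $\GL_2$, Stevens evaluates an overconvergent modular symbol on the path from
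$0$ to $\infty$ and restricts the result to $\Z_p^\times$ (see \cite{PS11}). We
do the same for $\GL_{2n}$. The path becomes the untwisted cycle of $H$, and
$\Z_p^\times$ becomes the set $\cU$ on which $n$ explicit minors are units. No
norm relations are needed. The product formula for branching vectors is that of
\cite[\S11]{BDGJW}, but writing the factors as minors makes their integrality evident.

\subsubsection{One zeta integral at $p$}
With this definition, the test vector at $p$ is a function on $\cU$, viewed in
the big cell of a principal series. This use of the big cell goes back to
Spie\ss\ \cite{Spi14} and Gehrmann \cite{Geh18}. There the Friedberg--Jacquet
integral is a Godement--Jacquet integral, and the functional equation evaluates
it. The principle that zeta integrals and open orbit integrals differ by gamma
factors is due to Liu, Sun and their collaborators; see \cite{LiuSun,JLST}, which
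are the closest precedents for Proposition \ref{prop:GJ}. Lemma \ref{lem:orbit}
is a version of the orbit analysis in \cite{AG94}.

\subsubsection{The Capelli identity at infinity}
A single differential operator moves both the zeta integral and the branching
vector between consecutive critical points. The two effects agree in cohomology
because a commutator has trace zero. This proves the archimedean period relation
in a page. The relation is due to Jiang, Sun and Tian \cite{JST} (see also
\cite{Jan,JLST}); we have not found this proof in the literature.

\subsubsection{Families}
We keep the idea of \cite{BDW,BDGJW} that a non-zero evaluation map forces
top-degree cohomology to be free, and the use of boundary cohomology to detect
cusp forms, as in \cite{BW21}. The local properties of nearby points follow from
a comparison of valuations, of the kind used in \cite{Che04}. In general tame
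level we translate the evaluation map by an element of $G(\A_f^p)$, in place of
the level-switching argument of \cite{BDW}.

\subsection{Main constructions}
Let $\sW_0$ be the pure weight space. Let $K=\Iw\cdot K^p$, where $\Iw$ is the
Iwahori subgroup at $p$ and $K^p$ is the new level of $\pi$ away from $p$. Thus
$(\pi_f^p)^{K^p}$ is a line \cite{JPSS}, and $K^p$ is maximal wherever $\pi$ is
unramified. As in \cite[\S13]{BDGJW}, the eigenvariety $\sE\to\sW_0$ of level $K$
is built from compactly supported cohomology in degree $n^2+n-1$. Refinements are
recalled in \S\ref{sec:refinements}, and $\sE$ in \S\ref{sec:oc}.

\begin{thmintro}\label{thm:A}
Let $\pi$ be a RASCAR of weight $\lambda$, with $\lambda_n>\lambda_{n+1}$, such
that $\pi_p$ is unramified and regular. Let $\tilde\pi=(\pi,\alpha)$ be a spin
$p$-refinement of non-critical slope. Then $\tilde\pi$ has a neighbourhood $\sC$
in $\sE$ that maps isomorphically onto an affinoid neighbourhood $\Omega$ of
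$\lambda$ in $\sW_0$. Moreover $\sC$ contains a very Zariski-dense set
$\sC^{\Sha}\ni\tilde\pi$ of spin refinements, of non-critical slope, of RASCARs
that are unramified and regular at $p$.
\end{thmintro}

This contains Theorems A and A$'$ of \cite{BDGJW}. The next result is their
Theorem B. Let $\sX$ be the rigid space of characters of $\Z_p^\times$.

\begin{thmintro}\label{thm:B}
Suppose also that $\pi$ is unramified at every prime. There is a rigid function
$\cL_p^{\sC}$ on $\sC\times\sX$, and for each $y\in\sC^{\Sha}$ there are
$c_y^\pm\in\overline{\Q}_p^\times$, such that
\[
\cL_p^{\sC}(y,\xi)=c_y^\pm\,L_p(\tilde\pi_y,\xi)\qquad\text{whenever }\xi(-1)=\pm1,
\]
where $L_p(\tilde\pi_y,-)$ is the $p$-adic $L$-function of \cite{BDW}. If $y$ has
weight $\mu$, then for $j\in\Crit(\mu)$ and every finite order character $\chi$
of $\Z_p^\times$ with $\chi(-1)(-1)^j=\pm1$,
\begin{equation}\label{eq:interpolation}
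\cL_p^{\sC}(y,\chi\epsilon^j)=c_y^\pm\,e_p(\tilde\pi_y,\chi,j)\,e_\infty(\pi_y,j)\,
\frac{L^{(p)}(\pi_y\otimes\chi,j+\half)}{\Omega^\pm_{\pi_y}}.
\end{equation}
One may take $c^\pm_{\tilde\pi}=1$.
\end{thmintro}

Here $\epsilon$ is the cyclotomic character, $L^{(p)}$ is the finite
$L$-function without its factor at $p$, and $e_p,e_\infty$ are given in
\eqref{eq:ep} and \eqref{eq:einf}. Volume constants are absorbed into the periods
$\Omega^\pm_{\pi_y}\in\C^\times$. The trivial character $\chi$ is allowed.

\subsection{Remarks on assumptions}
We use no result of \cite{BDGJW}, \cite{BGW} or \cite{JST}. From \cite{BDW} we
take only the properties that characterise the function $L_p$ named in Theorem
\ref{thm:B}. Our main inputs are general results on which \cite{BDGJW} also rests:
\begin{itemize}
\item the Friedberg--Jacquet integral, (F1)--(F3) in \S\ref{sec:shalika};
\item the description of cuspidal cohomology, (H1)--(H2) in \S\ref{sec:cusp};
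\item slope decompositions and classicality, (O1)--(O2) in \S\ref{sec:oc};
\item the non-vanishing theorems of Sun and of Jacquet--Shalika.
\end{itemize}
Other classical facts are stated where they are used.

\subsection{Structure of the paper}
Part I fixes notation and defines integration over the cycle. Part II contains
the two local computations. In Part III we construct the evaluation map and
prove Theorems \ref{thm:A} and \ref{thm:B}.

\part{Automorphic Results}

\section{Set-up and notation}

\subsection{Notation}
Let $B=TN$ and $\oB$ be the upper and lower triangular Borel subgroups of $G$.
Put $N_0=N(\Z_p)$, and let $\Iw\subset G(\Z_p)$ be the preimage of
$B(\mathbf F_p)$. We embed $H$ block diagonally and put
$\nu(h_1,h_2)=\det h_1/\det h_2$. Let $w_n$ be the antidiagonal permutation
matrix, and set
\[
\bn(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}\quad(X\in M_n),\qquad
\tau=\diag(1,w_n),\qquad u=\tau\,\bn(1).
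\]
The $\bn(X)$ form a group $N_Q$, and $Q=HN_Q$ is a parabolic with opposite
$\overline Q$. We write $E_{ab}$ for the elementary matrices, and $i'=n+i$.

We identify $\C$ with $\overline\Q_p$. The field $L$ is a finite extension of
$\Q_p$, enlarged when necessary. Let $\psi$ be the character of $\Q\backslash\A$
with $\psi_\infty(x)=e^{-2\pi ix}$, so that $\psi_p(p^{-\beta})=e^{2\pi i/p^\beta}$. Let
\[
\epsilon:\Q^\times\backslash\A^\times\to\Z_p^\times,\qquad
\epsilon(y)=\mathrm{sgn}(y_\infty)|y_f|\,y_p .
\]
A finite order character $\chi$ of $\Z_p^\times$ is identified with the Hecke
character $\chi\circ\epsilon$. Then $\chi_p|_{\Z_p^\times}=\chi$, $\chi_p(p)=1$
and $\chi_\infty(-1)=\chi(-1)$. We also write $\chi\epsilon^j$ for the character
$c\mapsto\chi(c)c^j$ of $\Z_p^\times$.

\subsection{Algebraic weights and branching vectors}\label{sec:weights}
An integral weight $\lambda$ is \emph{pure} if $\lambda_i+\lambda_{2n+1-i}=\sw$
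is independent of $i$. For $\lambda$ dominant, $V_\lambda$ is the space of
regular functions on $G$ with $f(\bar bg)=\lambda(\bar b)f(g)$ for
$\bar b\in\oB$, under right translation. A RACAR has weight $\lambda$ if it is
cohomological for $V_\lambda^\vee$; such a weight is pure \cite{Clo90}.

For $g\in G$, let $\mathsf a(g)$ and $\mathsf b(g)$ be the determinants of the
upper left and upper right $n\times n$ blocks, and put $z=\mathsf b/\mathsf a$.
For $1\le i<n$, let $m_i(g)$ be the upper right $i\times i$ minor of
$g\diag(0_n,1_n)g^{-1}$. In particular $m_i(\bn(X))$ is the upper right
$i\times i$ minor of $X$. If $\bar b\in\oB$ has diagonal $(x_1,\dots,x_{2n})$
and $h\in H$, then $g\mapsto\bar bgh$ multiplies $\mathsf a$, $\mathsf b$ and $m_i$ by
\[
x_1\cdots x_n\det h_1,\qquad x_1\cdots x_n\det h_2,\qquad
\frac{x_1\cdots x_i}{x_{2n+1-i}\cdots x_{2n}}
\]
respectively. So for $\lambda$ pure and dominant and $j\in\Crit(\lambda)$, the function
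\begin{equation}\label{eq:v}
v_{\lambda,j}=\prod_{i<n}m_i^{\lambda_i-\lambda_{i+1}}\cdot
\mathsf a^{-\lambda_{n+1}-j}\,\mathsf b^{\lambda_n+j}\,{\det}^{\lambda_{n+1}}
\end{equation}
lies in $V_\lambda$, and $H$ acts on it by $\nu(h)^{-j}(\det h_2)^{\sw}$. Define
\[
\cU=\{g\in\Iw: m_1(g),\dots,m_{n-1}(g),\mathsf b(g)\in\Z_p^\times\},
\qquad \phi_\chi=1_{\cU}\cdot\chi(z).
\]
The set $\cU$ is a union of residue classes modulo $p$. It is stable under
$\oB\cap\Iw$ on the left and $H\cap\Iw$ on the right. Note that $\mathsf a$ and
$\det$ are units on all of $\Iw$.

\subsection{Shalika models}\label{sec:shalika}
Let $S=\{\diag(g,g)\bn(X)\}$. A \emph{Shalika functional} is a linear form on
which $S$ acts by $\eta(\det g)\psi(\tr X)$. A RACAR $\pi$ has an
$(\eta,\psi)$-\emph{Shalika model} if its central character is $\eta^n$ and its
period over $S$ against the inverse of this character is non-zero. Necessarily
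$\eta=\eta_0|\cdot|^{\sw}$ with $\eta_0$ of finite order.

For any RACAR $\pi$, any $\eta$ of this form and $\varphi\in\pi$, the integral
\[
\Psi(s,\varphi,\chi)=\int_{\R_{>0}H(\Q)\backslash H(\A)}\varphi(h)\,
\chi(\nu(h))|\nu(h)|^{s-1/2}\,\eta^{-1}(\det h_2)\,dh
\]
is entire in $s$. The following facts are in \cite[Props.\ 2.3, 3.1, 3.2]{FJ93},
together with \cite{JS90} for self-duality and \cite{AGJ09,CS20} for local
uniqueness and archimedean continuity. See also \cite[\S3]{GR14}.
\begin{itemize}
\item[(F1)] If $\Psi$ is not identically zero, then $\pi$ has an
$(\eta,\psi)$-Shalika model. Any $\pi$ with such a model satisfies
$\pi\cong\pi^\vee\otimes\eta$; so $\eta$ is unramified wherever $\pi$ is.
\item[(F2)] If $\pi$ has such a model, there are non-zero Shalika functionals
$\ell_v$ on the $\pi_v$ such that
$\Psi(s,\otimes\varphi_v,\chi)=\prod_vZ_v(s,\varphi_v,\chi)$ for
$\mathrm{Re}(s)\gg0$, where
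\[
Z_v(s,\varphi_v,\chi)=\int_{\GL_n(\Q_v)}\ell_v\big(\diag(g,1)\varphi_v\big)\,
\chi_v(\det g)|\det g|^{s-1/2}\,dg .
\]
\item[(F3)] The quotient $Z_v(s,-,\chi)/L(\pi_v\otimes\chi_v,s)$ is entire, and
for each $s$ it is a non-zero linear form (continuous if $v=\infty$). If $v$ is
finite and $\pi_v$ is unramified, it takes the value $1$ on a fixed spherical
vector for all unramified $\chi_v$.
\end{itemize}
Write $Z^{(p)}(s,\varphi^p,\chi)$ for the continuation of
$\prod_{v\ne p,\infty}Z_v$. It is an entire multiple of $L^{(p)}(\pi\otimes\chi,s)$.

\subsection{$p$-refinements}\label{sec:refinements}
Let $T^+$ be the monoid generated by the $t_r=\diag(p1_r,1_{2n-r})$ for
$1\le r<2n$. For $t\in T^+$, the Hecke operator $[\Iw\,t\,\Iw]$ is
\[
U_t=\sum_{k\in N_0/tN_0t^{-1}}kt .
\]
A \emph{$p$-refinement} $\tilde\pi=(\pi,\alpha)$ is a system of eigenvalues
$\alpha(t)$ of the $U_t$ on $\pi_p^{\Iw}$; these are non-zero. Put
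$\alpha_r=\alpha(t_r)$ and $\alpha_r^\circ=\lambda(t_r)\alpha_r$, and let
$\alpha_{2n}$ be the value at $p$ of the central character of $\pi_p$. Define
$\theta_1,\dots,\theta_{2n}$ by
\begin{equation}\label{eq:theta}
\alpha_r=p^{r(2n-r)/2}\,\theta_1\cdots\theta_r\qquad(1\le r\le2n).
\end{equation}
We also view $\theta_i$ as the unramified character with this value at $p$. Let
$\Ind\theta$ be the space of smooth functions on $G(\Q_p)$ with
$f(\bar bg)=(\delta_{\oB}^{1/2}\theta)(\bar b)f(g)$. Then \eqref{eq:theta} says
that $\alpha=\delta_{\oB}^{1/2}\theta$ on $T^+$.

We recall three standard facts \cite{BZ77,Cas80}, \cite[\S4.8]{Che04}. First,
$\pi_p$ is a subquotient of $\Ind\theta$. Second, $\Ind\theta$ is irreducible if
no $\theta_i/\theta_k$ equals $p$, and this holds whenever the generic
representation $\pi_p$ is unramified. Third, if the $\theta_i$ are distinct, the
generalised $\alpha$-eigenspace of $(\Ind\theta)^{\Iw}$ is a line.

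For $\phi$ locally constant on $N_0$, let $[\phi]\in\Ind\theta$ be the function
supported on $\oB N_0$ that restricts to $\phi$. Put $\varphi_p=[1_{N_0}]$. From
$gkt=t\cdot t^{-1}gkt$ we get
\begin{equation}\label{eq:cell}
kt\cdot\varphi_p=\alpha(t)\,[1_{tN_0t^{-1}k^{-1}}]\qquad(k\in N_0,\ t\in T^+).
\end{equation}
Summing over $k$ shows that $\varphi_p$ is an $\alpha$-eigenvector.

\begin{conditions}\label{cond}
We consider the following conditions on a $p$-refined RACAR $\tilde\pi$.
\begin{itemize}
\item[(C1)] $\pi$ has an $(\eta,\psi)$-Shalika model, where $\eta=\eta_0|\cdot|^{\sw}$.
\item[(C2)] $\pi_p$ is unramified and \emph{regular} (the $\theta_i$ are
distinct), and $\alpha$ is \emph{spin}: $\theta_i\theta_{2n+1-i}=\eta_p(p)$ for all $i$.
\item[(C3)] $\alpha$ has \emph{non-critical slope}:
$v_p(\alpha_r^\circ)<\lambda_r-\lambda_{r+1}+1$ for $1\le r<2n$.
\end{itemize}
\end{conditions}

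Since $\alpha_{2n}=\eta_p(p)^n$, the spin condition is equivalent to the one in
\cite{BDGJW}, namely $\alpha_{n+s}=\eta_p(p)^s\alpha_{n-s}$ for $0\le s<n$. The
character $\eta_0$ is fixed from now on. It is trivial in tame level $1$, by (F1).

The modified Euler factors are
\begin{equation}\label{eq:ep}
e_p(\tilde\pi,\chi,j)=
\begin{cases}
\big(p^{nj+(n^2-n)/2}/\alpha_n\big)^\beta\,\mathcal G(\chi)^n
&\text{if $\chi$ has conductor }p^\beta>1,\\[4pt]
\displaystyle\prod_{i=1}^n\frac{1-\theta_i^{-1}p^{j-1/2}}{1-\theta_ip^{-j-1/2}}
&\text{if }\chi=1,
\end{cases}
\end{equation}
where $\mathcal G(\chi)=\sum_{c\in(\Z/p^\beta)^\times}\chi(c)e^{2\pi ic/p^\beta}$, and
\begin{equation}\label{eq:einf}
e_\infty(\pi,j)=i^{-nj}L(\pi_\infty,j+\half)
=i^{-nj}\prod_{r=1}^n\Gamma_\C(\lambda_r+n-r+j+1),
\end{equation}
where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. The archimedean $L$-factor is
unchanged by twisting by $\mathrm{sgn}$, and is finite for $j\in\Crit(\lambda)$.
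Should $e_p$ have a pole, its product with $L^{(p)}$ or $Z^{(p)}$ is read by
continuity in $j$.

\section{Automorphic cohomology classes}

\subsection{Local systems}
Put $q=n^2+n-1$ and $K_\infty^\circ=\R_{>0}\mathrm{SO}_{2n}$. For a neat open
compact $K'\subset\Iw\cdot G(\A_f^p)$, let
$S_{K'}=G(\Q)\backslash G(\A)/K'K_\infty^\circ$. Let $\Delta$ be the monoid
generated by $\Iw$ and $T^+$. A $\Q_p[\Delta]$-module $M$ gives a local system on
$S_{K'}$, whose sections satisfy $s(gk)=k_p^{-1}s(g)$. Set
\[
\bH(M)=\varinjlim_{K'}H^q_c(S_{K'},M).
\]
The monoid $\Delta\times G(\A_f^p)$ acts on this by
$(\delta s)(g)=\delta_p\,s(g\delta)$. The $K$-invariants are $H^q_c(S_K,M)$, and
the Hecke operator of $t$ is again $U_t=\sum kt$. On $V_\lambda^\vee$ we always
use the algebraic action, so that $\bH(V_\lambda^\vee)$ is the usual $G(\A_f)$-module.

The element $\iota=\diag(-1,1,\dots,1)\in G(\R)$ acts on all these groups. A
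superscript $\pm$ denotes the part where $\iota$ acts by $\pm(-1)^{n-1}$.

\subsection{Cuspidal classes}\label{sec:cusp}
We write $H_\partial^\bullet$ for boundary cohomology, and use the following
\cite{Clo90,Fra98,JS81,LS04}.
\begin{itemize}
\item[(H1)] Let $\pi$ be a RACAR of weight $\lambda$ with $\pi_f^K\neq0$. After
localising at its unramified Hecke eigenvalues,
$H^\bullet_\partial(S_K,V_\lambda^\vee)$ vanishes and $H^i_c(S_K,V_\lambda^\vee)$ becomes
\[
H^i(\fg,K_\infty^\circ;\pi_\infty\otimes V_\lambda^\vee)\otimes\pi_f^K .
\]
The first factor is zero for $i>q$. For $i=q$ it has a basis $\omega^+,\omega^-$,
one of each sign.
\item[(H2)] If $\lambda_1>\dots>\lambda_{2n}$, the image of
$H_c^\bullet(S_K,V_\lambda^\vee)$ in $H^\bullet(S_K,V_\lambda^\vee)$ is the
cuspidal cohomology.
\end{itemize}
We represent $\omega^\pm$ by cocycles, and write
$\varphi_f\mapsto[\omega^\pm\otimes\varphi_f]$ for the resulting
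$G(\A_f)$-equivariant maps $\pi_f\to\bH(V_\lambda^\vee)$.

\subsection{Integration over the cycle}\label{sec:cycle}
For an open subgroup $J\subset H(\A_f)\cap K'$, put
\[
X_J=H(\Q)\backslash H(\A)/J\,\R_{>0}(\mathrm{SO}_n\times\mathrm{SO}_n).
\]
This is a $q$-manifold with finitely many components, and $X_J\to S_{K'}$ is
proper \cite[Lem.\ 2.7]{Ash80}. Fix a basis $Y=(Y_1,\dots,Y_q)$ of the symmetric
matrices of trace zero in $\fh=\mathrm{Lie}\,H(\R)$. It orients every $X_J$.

Suppose $M$ is a module over a $\Q_p$-algebra $R$. A \emph{test section} is a function
\[
F:H(\Q)\backslash H(\A)/H(\R)^\circ\longrightarrow\Hom_R(M,R)
\]
such that $F(hl)(m)=F(h)(l_pm)$ for all $l$ in some $J$. It maps the local system
$M$ on $X_J$ to the constant sheaf $R$. For $\Phi\in\bH(M)$ define
\[
\langle\Phi,F\rangle=\vol(J)\int_{X_J}F(\Phi|_{X_J})\in R ,
\]
using a rational-valued Haar measure. This is independent of $K'$ and $J$, once
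they are small enough, because $X_{J'}\to X_J$ has degree $[J:J']$.

\begin{lemma}\label{lem:finite}
Suppose $\Phi$ comes from $H^q_c(S_{K'},M')$, where $M'\subset M$ is a
$K'$-stable subgroup. Given $J\subset K'$, there are finitely many $h_i\in H(\A)$
and $\xi_i\in M'$ such that, for all test sections $F$ of level $J$,
\[
\langle\Phi,F\rangle=\vol(J)\sum_iF(h_i)(\xi_i).
\]
\end{lemma}
\begin{proof}
Choose a point $h_i$ on each component of $X_J$. By Poincar\'e duality, $H^q_c$
of that component is the group of coinvariants of the stalk $M'$ at $h_i$. Let
$\xi_i$ represent the restriction of $\Phi$.
\end{proof}

For $j\in\Crit(\lambda)$, we have a test section for $V_\lambda^\vee$ given by
\[
F_{\chi,j}(h)=(\chi\epsilon^j)(\nu(h))\cdot(\eta_0\epsilon^{\sw})^{-1}(\det h_2)\cdot v_{\lambda,j}.
\]

\begin{lemma}\label{lem:period}
Let $\pi$ be any RACAR of weight $\lambda$, and write
$\omega^\pm(Y)=\sum_a\varphi_a\otimes\xi_a\in\pi_\infty\otimes V_\lambda^\vee$.
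For a constant $c_0\ne0$ depending only on Haar measures,
\[
\langle[\omega^\pm\otimes\varphi_f],F_{\chi,j}\rangle
=c_0\sum_a\xi_a(v_{\lambda,j})\,\Psi(j+\half,\varphi_a\otimes\varphi_f,\chi).
\]
\end{lemma}
\begin{proof}
This is the usual de Rham computation (cf.\ \cite[\S6]{GR14}). Rapidly decreasing
forms compute compactly supported cohomology \cite{Bor81}, so we may integrate
the cuspidal form itself. A section $s$ of our local system corresponds to
$g\mapsto g_\infty^{-1}g_p\,s(g)$ in the $(\fg,K_\infty^\circ)$-model. Since
$\epsilon(y)=|y|\,y_p/y_\infty$, we have
\[
h_\infty^{-1}h_p\,F_{\chi,j}(h)=\chi(\nu(h))|\nu(h)|^j\,\eta^{-1}(\det h_2)\,v_{\lambda,j}.
\]
Finally, $\vol(J)$ times the integral of a top form over $X_J$ is $c_0$ times the
integral of its value on $Y$ over $\R_{>0}H(\Q)\backslash H(\A)$.
\end{proof}

\part{Local Theory}

Throughout this part $\tilde\pi$ satisfies (C1) and (C2).

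\section{The local zeta integral at $p$}

In this section groups stand for their $\Q_p$-points, and we drop the subscript
$p$ from $\ell$, $\eta$, $\psi$ and $\chi$. We have $\pi_p=\Ind\theta$. The double
coset $\oB\tau S$ is open in $G$, and $S\cap\tau^{-1}\oB\tau$ is the torus
$T_S=\{\diag(a,a):a\text{ diagonal}\}$.

\begin{lemma}\label{lem:orbit}
The functional $\ell$ is non-zero on the functions supported in $\oB\tau S$.
\end{lemma}
\begin{proof}
By the Bruhat decompositions of $G$ and $\GL_n$, every double coset in
$\oB\backslash G/S$ contains a permutation matrix $\rho$. Put
$B_\rho=\rho^{-1}\oB\rho$ and $S_\rho=S\cap B_\rho$. Then $E_{ab}$ lies in
$\mathrm{Lie}\,B_\rho$ if and only if $\rho(a)\ge\rho(b)$.

Filter $\Ind\theta$ by support, starting from the open double coset. The graded
pieces are compactly induced from the $S_\rho$. As $S$ is unimodular, Frobenius
reciprocity \cite{BZ76} shows that the piece of $\rho$ has a non-zero Shalika
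functional only if
\begin{equation}\label{eq:frob}
\theta(\rho s\rho^{-1})\,\delta_{B_\rho}^{1/2}(s)=(\eta\otimes\psi)(s)\,\delta_{S_\rho}(s)
\qquad(s\in S_\rho),
\end{equation}
where each $\delta$ is $|\det\mathrm{Ad}|$ on the Lie algebra. It suffices to
show that \eqref{eq:frob} forces $\rho\in\tau S$.

The character $\eta\otimes\psi$ is non-trivial on the root group of $E_{ii'}$. So
this group is not in $S_\rho$, that is, $\rho(i)<\rho(i')$ for all $i\le n$.

Next we check that $\delta_{B_\rho}^{1/2}=\delta_{S_\rho}$ on $T_S$. Take
$i,k\le n$ with $\rho(i)<\rho(k)$. The weight $a_k/a_i$ of $T_S$ occurs in
$\mathrm{Lie}\,G$ on $E_{ki},E_{ki'},E_{k'i},E_{k'i'}$, and in $\mathrm{Lie}\,S$
on $E_{ki}+E_{k'i'}$ and $E_{ki'}$. The multiplicities of the pair of weights
$(a_k/a_i,\,a_i/a_k)$ are therefore as follows.
\[
\begin{array}{c|c|c}
&\mathrm{Lie}\,B_\rho&\mathrm{Lie}\,S_\rho\\\hline
\rho(i)<\rho(i')<\rho(k)<\rho(k')&(4,0)&(2,0)\\
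\rho(i)<\rho(k)<\rho(i')<\rho(k')&(3,1)&(1,0)\\
\rho(i)<\rho(k)<\rho(k')<\rho(i')&(2,2)&(0,0)
\end{array}
\]
In each row the difference for $B_\rho$ is twice that for $S_\rho$, as required.

Now \eqref{eq:frob} gives $\theta_{\rho(i)}\theta_{\rho(i')}=\eta(p)$. By (C2),
$\rho(i')=2n+1-\rho(i)$, and hence $\rho(i)\le n$. Thus
$\rho=\tau\diag(\rho_0,\rho_0)$ for a permutation $\rho_0$ of $\{1,\dots,n\}$.
\end{proof}

\begin{proposition}\label{prop:GJ}
There is a constant $c\neq0$ such that, for all $\chi$ and all
$f\in\Ind\theta$ supported in $\oB uH(\Z_p)$,
\[
\prod_{i=1}^n\gamma(s,\theta_i\chi,\psi)\cdot Z_p(s,f,\chi)
=c\int_{H(\Z_p)}f(uh)\,\chi(\nu(h))\,dh .
\]
\end{proposition}
\begin{proof}
Let $\sigma$ and $\sigma'$ be the principal series of $\GL_n$ induced from
$(\theta_1,\dots,\theta_n)$ and $(\theta_{n+1},\dots,\theta_{2n})$. For $f$
supported in $\overline QN_Q$, define $\mathbf f(X)\in\sigma\otimes\sigma'$ by
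\[
\mathbf f(X)(h)=|\nu(h)|^{n/2}f(h\,\bn(X))\qquad(h\in H).
\]
This identifies such $f$ with $C_c^\infty(M_n,\sigma\otimes\sigma')$, and $N_Q$
acts by translation. Hence
\[
\ell(f)=\int_{M_n}\mathsf B(\mathbf f(X))\,\psi(-\tr X)\,dX
\]
for a unique linear form $\mathsf B$ on $\sigma\otimes\sigma'$. It transforms by
$\eta\circ\det$ under the diagonal $\GL_n$. In particular
$g\mapsto\mathsf B(\sigma(g)v)$ is a sum of matrix coefficients of $\sigma$, for
each $v\in\sigma\otimes\sigma'$.

The element $\diag(g,1)$ sends $\mathbf f(X)$ to
$|\det g|^{-n/2}\sigma(g)\mathbf f(g^{-1}X)$. Putting
$\check{\mathbf f}(g)=\int\mathbf f(X)\psi(-\tr gX)\,dX$, we find
\[
Z_p(s,f,\chi)=\int_{\GL_n}\mathsf B\big(\sigma(g)\check{\mathbf f}(g)\big)\,
\chi(\det g)\,|\det g|^{s+\frac{n-1}2}\,dg .
\]
This is a Godement--Jacquet integral for $\sigma\otimes\chi$, and the
$\psi$-Fourier transform of $\check{\mathbf f}$ is $\mathbf f$. The functional
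equation \cite[Thms.\ 3.3, 3.4]{GJ72} reads
\begin{equation}\label{eq:FE}
\prod_{i=1}^n\gamma(s,\theta_i\chi,\psi)\cdot Z_p(s,f,\chi)
=\int_{\GL_n}\mathsf B(v_X)\,\chi^{-1}(\det X)\,|\det X|^{\frac{n+1}2-s}\,d^\times X,
\end{equation}
where $v_X=\sigma(X)^{-1}\mathbf f(X)$.

Now let $f$ be supported in $\oB uH(\Z_p)$. For $k\in H(\Z_p)$ we have
$uk=\tau k\,\bn(k_1^{-1}k_2)$. So $f$ is supported in $\overline QN_Q$, and
$\mathbf f$ is supported in $\GL_n(\Z_p)$. For $X\in\GL_n(\Z_p)$,
\[
v_X(h)=|\nu(h)|^{n/2}f\big(h\,\bn(1)\diag(X^{-1},1)\big).
\]
By the same identity, $v_X$ is supported on the set of $\bar b\,\tau\diag(g,g)$
with $\bar b\in\oB\cap H$ and $g\in\GL_n(\Z_p)$.

The vectors of $\sigma\otimes\sigma'$ supported on the open orbit
$(\oB\cap H)\tau\{\diag(g,g)\}$ form the compact induction of $\eta\circ\det$ from
$T_S$ to $\GL_n$. On them, $\mathsf B$ must be a multiple of integration against
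$\eta^{-1}\circ\det$ over $T_S\backslash\GL_n$. The multiple is non-zero by Lemma
\ref{lem:orbit}. Since $\eta$ is unramified, we obtain
\[
\mathsf B(v_X)=c\int_{\GL_n(\Z_p)}f\big(u\diag(gX^{-1},g)\big)\,dg,\qquad c\ne0 .
\]
Substitute this in \eqref{eq:FE} and put $h=\diag(gX^{-1},g)$.
\end{proof}

\begin{corollary}\label{cor:p}
There is $c_p\ne0$, independent of $\chi$ and $j$, such that
\[
Z_p(j+\half,[\phi_\chi],\chi)=c_p\,\chi(-1)^n\,e_p(\tilde\pi,\chi,j).
\]
\end{corollary}
\begin{proof}
An element of $\cU\cap N_0$ has the form $\bn(X)h$, with $h\in H(\Z_p)$ and all
upper right minors of $X$ units. Gaussian elimination gives $X=b_1w_nb_2^{-1}$
with $b_1,b_2\in\GL_n(\Z_p)$ lower triangular. So $\bn(X)$ is the conjugate of
$\bn(w_n)=u\tau$ by $\diag(b_1,b_2)$. Hence $[\phi_\chi]$ is supported in
$\oB uH(\Z_p)$, and Proposition \ref{prop:GJ} applies.

The function $z$ is left $\oB$-invariant, and $z(uh)=\nu(h)^{-1}$. So the
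integrand is $[1_{\cU}](uh)$, which does not depend on $\chi$. It is locally
constant, takes only the values $0$ and $1$, and equals $1$ at $h=\tau$. Its
integral is therefore positive. Finally, Tate's formulas give
\[
\gamma(s,\theta_i\chi,\psi)^{-1}=\chi(-1)\,\mathcal G(\chi)\,(p^{s-1}/\theta_i)^\beta
\quad\text{or}\quad\frac{1-\theta_i^{-1}p^{s-1}}{1-\theta_ip^{-s}},
\]
according as $\chi$ has conductor $p^\beta>1$ or is trivial. Multiply these, using
$\theta_1\cdots\theta_n=p^{-n^2/2}\alpha_n$.
\end{proof}

\section{The local zeta integral at infinity}

Fix a sign. For $j\in\Crit(\lambda)$, let $Z_j=Z_\infty(j+\half,-,\chi)$, where
$\chi_\infty\in\{1,\mathrm{sgn}\}$ satisfies $\chi_\infty(-1)(-1)^j=\pm1$. This is
defined by (F3) and \eqref{eq:einf}. Regard $Z_j\otimes v_{\lambda,j}$ as a linear
form on $W=\pi_\infty\otimes V_\lambda^\vee$, and put
\[
A_j^\pm=(Z_j\otimes v_{\lambda,j})(\omega^\pm(Y)).
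\]
Sun's theorem \cite[Thm.\ 5.5]{Sun19} says that
$\omega\mapsto(Z_j\otimes v_{\lambda,j})(\omega(Y))$ is non-zero on
$H^q(\fg,K_\infty^\circ;W)$. The element $\iota$ acts on $Z_j$, $v_{\lambda,j}$
and $Y_1\wedge\dots\wedge Y_q$ by $\chi_\infty(-1)$, $(-1)^j$ and $(-1)^{n-1}$.
So this functional kills $\omega^\mp$, and $A_j^\pm\ne0$.

Let $\fn$ be the complexified Lie algebra of $N_Q$. It is abelian, with basis
$E_{ab'}$ for $1\le a,b\le n$.

\begin{lemma}\label{lem:trace}
Let $\omega$ be a $(\fg,K_\infty^\circ)$-cocycle of degree $q$ with values in $W$,
and let $R:W\to\fn$ be $\fh$-equivariant. Then the endomorphism
$E\mapsto R(E\cdot\omega(Y))$ of $\fn$ has trace zero.
\end{lemma}
\begin{proof}
Define $T_i:\fn\to W$ by $T_i(E)=\omega(E,Y_1,\dots,\widehat{Y_i},\dots,Y_q)$. The
brackets $[Y_i,Y_k]$ lie in $\mathfrak{so}_{2n}$, so they do not contribute to
$d\omega$. The equation $d\omega(E,Y_1,\dots,Y_q)=0$ therefore reads
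\[
E\cdot\omega(Y)=\sum_i(-1)^{i-1}\big(Y_i\,T_i(E)-T_i([Y_i,E])\big).
\]
Applying $R$, our endomorphism is $\sum_i(-1)^{i-1}[\ad Y_i,\,R\circ T_i]$, a sum
of commutators.
\end{proof}

\begin{proposition}\label{prop:infty}
There is $c_\infty^\pm\ne0$ such that
$A_j^\pm=c_\infty^\pm(-1)^{nj}e_\infty(\pi,j)$ for all $j\in\Crit(\lambda)$.
\end{proposition}
\begin{proof}
Suppose $j-1,j\in\Crit(\lambda)$, and put $b(j)=\prod_{r=1}^n(\lambda_r+n-r+j)$.
By \eqref{eq:einf}, it suffices to prove
\begin{equation}\label{eq:recursion}
(-2\pi i)^nA_j^\pm=b(j)\,A_{j-1}^\pm .
\end{equation}
Let $\mathsf D=\det(E_{ab'})\in\mathrm{Sym}^n\fn$; the group $H$ acts on it by
$\nu$. We have
\[
\ell_\infty(\diag(g,1)\bn(X)\varphi)=e^{-2\pi i\tr(gX)}\,\ell_\infty(\diag(g,1)\varphi).
\]
Differentiating in $X$, we see that $\mathsf D$ multiplies the integrand of
$Z_\infty$ by $(-2\pi i)^n\det g$. By analytic continuation,
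\begin{equation}\label{eq:DZ}
Z_{j-1}\circ\mathsf D=(-2\pi i)^nZ_j .
\end{equation}

Next recall the Capelli identity \cite{HU91}. Let
$e_1\ge\dots\ge e_n\ge e_{n+1}=0$, and let $P(X)$ be the product over $r$ of the
upper right $r\times r$ minor of $X$ to the power $e_r-e_{r+1}$. Then
$\det(X)\det(\partial/\partial X)P=\prod_r(e_r+n-r)\cdot P$. Taking
$e_r=\lambda_r+j$ shows that
\begin{equation}\label{eq:Dv}
\mathsf D\,v_{\lambda,j}=b(j)\,v_{\lambda,j-1}
\end{equation}
on $N_Q$. Both sides lie in $V_\lambda$ and have the same $H$-eigencharacter, and
$\oB N_QH$ is dense in $G$. So \eqref{eq:Dv} holds everywhere.

Consider the commuting operators $x_{ab}=E_{ab'}\otimes1$ and
$y_{ab}=-1\otimes E_{ab'}$ on $W$. Then $E_{ab'}$ acts as $x_{ab}-y_{ab}$, and
\[
\det x-\det y=\sum_{a,b}P_{ab}\cdot(x_{ab}-y_{ab}),\qquad
P_{ab}=\int_0^1(\partial_{ab}\det)\big(sx+(1-s)y\big)\,ds .
\]
Put $\Lambda=Z_{j-1}\otimes v_{\lambda,j}$, and define $R:W\to\fn$ by
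$R(w)=\sum_{a,b}\Lambda(P_{ab}w)E_{ab'}$.

We claim that $R$ is $\fh$-equivariant. For $h\in H(\R)^\circ$, acting on smooth
vectors, we have $Z_{j-1}\circ h=\nu(h)^{1-j}(\det h_2)^{\sw}Z_{j-1}$. Hence
$\Lambda\circ h=\nu(h)\Lambda$; that is, $h$ acts on $\Lambda$ by $\nu(h)^{-1}$.
The tensor $\sum P_{ab}\otimes E_{ab'}$ is a polarisation of $\mathsf D$, so $h$
acts on it by $\nu(h)$. The two characters cancel, proving the claim.

Lemma \ref{lem:trace} now gives
\[
0=\sum_{a,b}\Lambda\big(P_{ab}(x_{ab}-y_{ab})\,\omega^\pm(Y)\big)
=\Lambda\big((\det x-\det y)\,\omega^\pm(Y)\big).
\]
But $\Lambda\circ\det x=(Z_{j-1}\circ\mathsf D)\otimes v_{\lambda,j}$ and
$\Lambda\circ\det y=Z_{j-1}\otimes\mathsf Dv_{\lambda,j}$. So \eqref{eq:recursion}
follows from \eqref{eq:DZ} and \eqref{eq:Dv}.
\end{proof}

\part{$p$-adic Interpolation}

\section{Overconvergent cohomology}\label{sec:oc}

\subsection{Weights and distributions}
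The space $\sW_0$ parametrises the characters $\kappa$ of $T(\Z_p)$ for which
$\kappa_i\kappa_{2n+1-i}$ is independent of $i$. It has coordinates
$\kappa_1,\dots,\kappa_{n+1}$. We take $\Omega$ to be either an integral weight
$\lambda$, or a small closed polydisc about $\lambda$, given by
\[
\kappa_i(c)=c^{\lambda_i}\exp(p^ms_i\log c),\qquad|s_i|\le1\quad(1\le i\le n+1).
\]
\emph{Shrinking} $\Omega$ means increasing $m$. From now on $\kappa$ is the
universal character, valued in $\cO_\Omega$.

Let $\cA_\Omega$ be the space of locally analytic $f:\Iw\to\cO_\Omega$ with
$f(\bar bg)=\kappa(\bar b)f(g)$ for $\bar b\in\oB\cap\Iw$. Restriction identifies
it with the locally analytic functions on $N_0$. Its continuous $\cO_\Omega$-dual
$\cD_\Omega$ is a $\Delta$-module: $\Iw$ acts dually to right translation, and
\begin{equation}\label{eq:action}
(kt\cdot\xi)(f)=\xi\big(g\mapsto f(tgt^{-1}k^{-1})\big)\qquad(g,k\in N_0,\ t\in T^+).
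\end{equation}
For dominant integral $\mu\in\Omega$, there are specialisation maps
$\spc_\mu:\cD_\Omega\to\cD_\mu$ and $r_\mu:\cD_\mu\to V_\mu^\vee$. The first is
$\Delta$-equivariant. The second is $\Iw$-equivariant and satisfies
$r_\mu(t\xi)=\mu(t)\,t\,r_\mu(\xi)$.

Let $\cH$ be the commutative algebra generated by the spherical Hecke operators at
the primes where $K$ is maximal, and by symbols $U_r^\circ$ for $1\le r<2n$. We let
$U_r^\circ$ act as $U_{t_r}$ for coefficients $\cD_\Omega$, and as
$\mu(t_r)U_{t_r}$ for coefficients $V_\mu^\vee$. Then $\spc_\mu$ and $r_\mu$ are
$\cH$-equivariant on cohomology.

\subsection{Slope decompositions and classicality}
Slopes $\le\sh$ refer to the operator $\prod_rU_r^\circ$. Let $H_?^\bullet$ denote
compactly supported, ordinary or boundary cohomology of $S_K$. We use the following.
\begin{itemize}
\item[(O1)] Given $\sh$, for $\Omega$ small enough the slope $\le\sh$ part of
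$H_?^\bullet(\cD_\Omega)$ exists. It is the cohomology of a bounded complex of
finite projective $\cO_\Omega$-modules, compatibly with base change. For
$\mu\in\Omega$ there is an $\cH$-equivariant spectral sequence
\[
\mathrm{Tor}^{\cO_\Omega}_{-a}\big(H^b_?(\cD_\Omega)^{\le\sh},\cO_\Omega/\m_\mu\big)
\Longrightarrow H_?^{a+b}(\cD_\mu)^{\le\sh}.
\]
See \cite{Urb11} and \cite[\S3.1, Thm.\ 3.3.1]{Han17}.
\item[(O2)] For dominant integral $\mu$, the map
$r_\mu:H_?^\bullet(\cD_\mu)^{\le\sh}\to H_?^\bullet(V_\mu^\vee)^{\le\sh}$ is an
isomorphism after localising at any eigensystem with
$v_p(U_r^\circ)<\mu_r-\mu_{r+1}+1$ for all $r$. See
\cite[Thm.\ 4.4, Rem.\ 4.6]{BW21}; the boundary case follows from the other two by
the five lemma.
\end{itemize}
Put $M=H^q_c(S_K,\cD_\Omega)^{\le\sh}$, and let $\mathbf T$ be the image of
$\cH\otimes\cO_\Omega$ in $\mathrm{End}(M)$. The affinoids $\mathrm{Sp}\,\mathbf T$
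are the local pieces of $\sE$.

\begin{lemma}\label{lem:control}
Let $y$ be a maximal ideal of $\cH\otimes\cO_\Omega$ with residue field $L$, lying
over a dominant integral weight $\mu$. Suppose $y$ has slope $\le\sh$ and satisfies
the bounds in \emph{(O2)}.
\begin{itemize}
\item[(i)] $H_\partial^\bullet(\cD_\Omega)^{\le\sh}_y=0$ if and only if
$H_\partial^\bullet(V_\mu^\vee)_y=0$.
\item[(ii)] If $y$ comes from a refined RACAR of level $K$, then
$r_\mu\spc_\mu:M_y/\m_\mu\to H_c^q(V_\mu^\vee)_y$ is an isomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
Localise the spectral sequence at $y$, and apply (O2). If all the
$H^b_?(\cD_\Omega)^{\le\sh}_y$ vanish, so does $H_?^\bullet(V_\mu^\vee)_y$.
Otherwise let $b$ be the largest degree in which they do not. Then
$H_?^\bullet(V_\mu^\vee)_y$ vanishes above degree $b$. In degree $b$ it equals
$H^b_?(\cD_\Omega)^{\le\sh}_y/\m_\mu$, which is non-zero by Nakayama's lemma. This
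gives (i). In (ii), (H1) forces $b=q$.
\end{proof}

\section{The distribution-valued evaluation map}

\subsection{Definition}
On $\cU$, formula \eqref{eq:v} makes sense for the universal weight. Put
\[
v_\Omega=1_{\cU}\cdot\prod_{i<n}(\kappa_i/\kappa_{i+1})(m_i)\cdot
\kappa_n(\mathsf b)\cdot\kappa_{n+1}(\det/\mathsf a).
\]
By \S\ref{sec:weights}, $v_\Omega$ lies in $\cA_\Omega$, and $h\in H\cap\Iw$ acts
on it by $(\kappa_n\kappa_{n+1})(\det h_2)$. For a locally analytic function $f$ on
$\Z_p^\times$ and $h\in H(\A)$, put
\[
F_f(h)=f\big(\epsilon(\nu(h))\,z\big)\cdot\eta_0^{-1}(\det h_2)\,
(\kappa_n\kappa_{n+1})^{-1}(\epsilon(\det h_2))\cdot v_\Omega\ \in\cA_\Omega .
\]
Since $z(gh)=z(g)\nu(h)^{-1}$ for $h\in H(\Q_p)$, this is a test section for
$\cD_\Omega$. Its level can be chosen independently of $f$.

\begin{definition}
For $\Phi\in\bH(\cD_\Omega)$, define $\Ev(\Phi)(f)=\langle\Phi,F_f\rangle\in\cO_\Omega$.
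\end{definition}

By Lemma \ref{lem:finite} this is continuous in $f$. So $\Ev(\Phi)$ is an
$\cO_\Omega$-valued distribution on $\Z_p^\times$. By construction, $\Ev$ is
$\cO_\Omega$-linear and commutes with $\spc_\mu$.

\subsection{Interpolation}
For the rest of this section $\Omega=\{\lambda\}$, with $\lambda$ dominant. We let
$\Phi\in\bH(\cD_\lambda)^{\Iw}$ satisfy $U_t\Phi=\lambda(t)\alpha(t)\Phi$ for all
$t\in T^+$, with $\alpha(t)\ne0$.

\begin{proposition}\label{prop:classical}
Let $j\in\Crit(\lambda)$, let $\chi$ have conductor dividing $p^\beta$ with
$\beta\ge1$, and put $t=(t_1\cdots t_{2n-1})^\beta$. Then
\[
\Ev(\Phi)(\chi\epsilon^j)=\Big\langle\alpha(t)^{-1}\sum_{k\in N_0/tN_0t^{-1}}
\phi_\chi(k^{-1})\,kt\cdot r_\lambda(\Phi),\ F_{\chi,j}\Big\rangle .
\]
\end{proposition}
\begin{proof}
As functions on $N_0$, we have $F_{\chi\epsilon^j}(h)=\phi_\chi\cdot F_{\chi,j}(h)$.
Since $tN_0t^{-1}\equiv1\pmod{p^\beta}$, the function $\phi_\chi$ is constant on
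$tN_0t^{-1}k^{-1}$. By \eqref{eq:action}, the linear forms $F_{\chi\epsilon^j}(h)$
and $\phi_\chi(k^{-1})F_{\chi,j}(h)$ therefore agree on $kt\cD_\lambda$. The class
$kt\Phi$ comes from cohomology with coefficients in $kt\cD_\lambda$, at a smaller
level. So Lemma \ref{lem:finite} gives
\[
\langle kt\Phi,F_{\chi\epsilon^j}\rangle
=\phi_\chi(k^{-1})\langle r_\lambda(kt\Phi),F_{\chi,j}\rangle
=\lambda(t)\,\phi_\chi(k^{-1})\langle kt\cdot r_\lambda(\Phi),F_{\chi,j}\rangle .
\]
Sum over $k$, and use $\sum_kkt\Phi=\lambda(t)\alpha(t)\Phi$.
\end{proof}

\begin{theorem}\label{thm:values}
Suppose $\tilde\pi=(\pi,\alpha)$ satisfies \emph{(C1)} and \emph{(C2)}, and that
$r_\lambda(\Phi)=[\omega^\pm\otimes\varphi^p\otimes\varphi_p]$ with
$\varphi^p\in\pi_f^p$. There is $c^\pm\ne0$ such that
\[
\Ev(\Phi)(\chi\epsilon^j)=c^\pm\,e_p(\tilde\pi,\chi,j)\,e_\infty(\pi,j)\,
Z^{(p)}(j+\half,\varphi^p,\chi)
\]
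for all $j\in\Crit(\lambda)$ and all $\chi$ with $\chi(-1)(-1)^j=\pm1$.
\end{theorem}
\begin{proof}
By \eqref{eq:cell},
$\alpha(t)^{-1}\sum_k\phi_\chi(k^{-1})\,kt\,\varphi_p=[\phi_\chi]$. So Proposition
\ref{prop:classical}, Lemma \ref{lem:period} and (F2) give
\[
\Ev(\Phi)(\chi\epsilon^j)=c_0\,A_j^\pm\,Z_p(j+\half,[\phi_\chi],\chi)\,
Z^{(p)}(j+\half,\varphi^p,\chi).
\]
Apply Corollary \ref{cor:p} and Proposition \ref{prop:infty}. Their signs
$\chi(-1)^n$ and $(-1)^{nj}$ multiply to the constant $(\pm1)^n$.
\end{proof}

\subsection{Growth}
A distribution $D$ on $\Z_p^\times$ has \emph{order at most $d$} if there is $C$
such that $|D(f)|_p\le Cp^{\beta d}$ for all $\beta\ge1$ and all functions
\begin{equation}\label{eq:moments}
f(c)=1_{b+p^\beta\Z_p}(c)\cdot\big((c-b)/p^\beta\big)^e\qquad(b\in\Z_p^\times,\ e\ge0).
\end{equation}

\begin{proposition}\label{prop:growth}
The distribution $\Ev(\Phi)$ has order at most $v_p(\alpha_n^\circ)$.
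\end{proposition}
\begin{proof}
Let $\cA^\circ\subset\cA_\lambda$ consist of the functions that, on each residue
class $g\equiv g_0\pmod p$, are given by an element of the Tate algebra
$\cO_L\langle(g-g_0)/p\rangle$. It is $\Iw$-stable, and by the Iwahori
factorisation the condition may be tested on $N_0$. Let
$\cD^\circ=\{\xi:\xi(\cA^\circ)\subset\cO_L\}$. Then $\cD_\lambda=\cD^\circ[1/p]$.
So after scaling, $\Phi$ comes from $H^q_c(S_{K'},\cD^\circ)$ for a neat
$K'=\Iw\cdot K'^p$. Fix a level $J\subset K'$ for all the $F_f$.

Put $t=t_n^\beta$. The group $\cD_\beta=\sum_{k\in N_0}kt\cD^\circ$ is
$\Iw$-stable, and $(\alpha_n^\circ)^\beta\Phi=U_t\Phi$ comes from
$H^q_c(S_{K'},\cD_\beta)$. By Lemma \ref{lem:finite}, it suffices to show that
$F_f(h)$ is integral on $\cD_\beta$ for $f$ as in \eqref{eq:moments}. By
\eqref{eq:action}, this holds if $g\mapsto F_f(h)(tgt^{-1}k^{-1})$ lies in $\cA^\circ$.

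The entries of $tgt^{-1}k^{-1}$ are integral polynomials in $g\in N_0$. On each
residue class, $v_\lambda$ is either zero or a product of powers of integral
polynomials with unit values. So the factor $v_\lambda(tgt^{-1}k^{-1})$ lies in
$\cA^\circ$. The upper right block of $tgt^{-1}$ is divisible by $p^\beta$, so
$z(tgt^{-1}k^{-1})\equiv z(k^{-1})\pmod{p^\beta}$ as polynomials in $g$. Hence the
factor involving $f$ is either zero or an integral polynomial. The remaining
factor is a unit.
\end{proof}

\section{Shalika families}\label{sec:families}

We now prove Theorem \ref{thm:A}. Let $x$ be the maximal ideal attached to
$\tilde\pi$, and take $\sh\ge\sum_rv_p(\alpha_r^\circ)$. By (H1) and
\S\ref{sec:refinements}, $H^q_c(V_\lambda^\vee)^\pm_x$ is a line. It is spanned by
$[\omega^\pm\otimes\varphi^p\otimes\varphi_p]$, where $\varphi^p$ is a new vector.
By Lemma \ref{lem:control}(ii), $M_x^\pm/\m_\lambda$ is also a line. In particular
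$x\in\mathrm{Sp}\,\mathbf T$.

\medskip\noindent\textbf{Step 1: Freeness.}
The algebra $\mathbf T$ is finite over $\cO_\Omega$, and rigid local rings are
henselian. So after shrinking $\Omega$, there is an idempotent $e\in\mathbf T$ such
that $x$ is the only point of $\sC=\mathrm{Sp}(e\mathbf T)$ above $\lambda$. By
Nakayama's lemma, after shrinking again, $eM^\pm=\cO_\Omega\Phi^\pm$ for some
classes $\Phi^\pm$.

Put $j_0=-\lambda_{n+1}$, and choose ramified $\chi^\pm$ with
$\chi^\pm(-1)(-1)^{j_0}=\pm1$. The representation $\pi\otimes|\cdot|^{-\sw/2}$ is
unitary, and
\[
j_0+\half+\tfrac{\sw}2=\half(\lambda_n-\lambda_{n+1}+1)\ge1 .
\]
The $L$-function of a unitary cuspidal representation has no zero in
$\mathrm{Re}(s)\ge1$ \cite{JS76,JS81}. By (F3), $Z^{(p)}(j_0+\half,-,\chi^\pm)$ is
thus a non-zero linear form on $\pi_f^p$. As $\pi_f^p$ is irreducible, this form is
non-zero on $g^\pm\varphi^p$ for some $g^\pm\in G(\A_f^p)$. Define
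$\cO_\Omega$-linear maps
\[
\mathcal P^\pm:eM^\pm\to\cO_\Omega,\qquad
\mathcal P^\pm(\Phi)=\Ev(g^\pm\Phi)(\chi^\pm\epsilon^{j_0}).
\]
Theorem \ref{thm:values}, applied to $g^\pm\spc_\lambda\Phi^\pm$, shows that
$\mathcal P^\pm(\Phi^\pm)$ does not vanish at $\lambda$. Shrink $\Omega$ so that it
is a unit. Then $eM^\pm$ is free of rank one, and $\cH\otimes\cO_\Omega$ acts on it
through a homomorphism $\boldsymbol\alpha^\pm$ to $\cO_\Omega$.

\medskip\noindent\textbf{Step 2: A dense set of weights.}
By (H1) and Lemma \ref{lem:control}(i), the finite module
$H_\partial^\bullet(\cD_\Omega)^{\le\sh}$ is killed by some
$\Theta\in\cH\otimes\cO_\Omega$ outside $x$. Shrink $\Omega$ so that
$\boldsymbol\alpha^+(\Theta)$ is a unit and each $\boldsymbol\alpha^+(U_r^\circ)$
has constant valuation.

Let $C$ be a large constant. Let $\Sigma$ be the set of integral $\mu\in\Omega$ with
\[
j_0\in\Crit(\mu)\qquad\text{and}\qquad\mu_r-\mu_{r+1}>C\quad(1\le r<2n).
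\]
If $\mu\in\Omega$ is integral, then
$\mu+(p-1)p^a(2n-1,2n-3,\dots,1-2n)\in\Sigma$ for all large $a$. So $\Sigma$ is
$p$-adically dense in $\Omega(\Q_p)\cong\Z_p^{n+1}$. It is therefore Zariski-dense
in every polydisc about an integral weight of $\Omega$.

\medskip\noindent\textbf{Step 3: The points over $\Sigma$.}
Let $\mu\in\Sigma$, with purity weight $\sw_\mu$. Let $y\in\sC$ be the point
$\boldsymbol\alpha^+\bmod\m_\mu$. Its slopes are those of $x$, so they are
non-critical for $C$ large. Put $\Phi_y=r_\mu\spc_\mu\Phi^+$.

By Proposition \ref{prop:classical}, the non-zero number
$\mathcal P^+(\Phi^+)(\mu)$ is the pairing of $F_{\chi^+,j_0}$ with a linear
combination of $G(\A_f)$-translates of $\Phi_y$. In particular $\Phi_y\neq0$. Since
$\Theta\notin y$, Lemma \ref{lem:control}(i) gives
$H_\partial^\bullet(V_\mu^\vee)_y=0$. So $\Phi_y$ has non-zero image in
$H^q(V_\mu^\vee)$. By (H2), $y$ comes from a refined RACAR $\tilde\pi_y$. By (H1),
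$\Phi_y=[\omega^+\otimes\varphi_f]$ with $\varphi_f\in\pi_{y,f}$. Lemma
\ref{lem:period} now shows that $\Psi$ is non-zero on $\pi_y$. By (F1), $\pi_y$ has
a Shalika model for $\eta_y=\eta_0|\cdot|^{\sw_\mu}$. This gives (C1) and (C3).

For (C2), let $\theta_{y,i}$ be the parameters \eqref{eq:theta} of $\tilde\pi_y$.
The numbers
\[
v_p(\theta_{y,1}\cdots\theta_{y,r})+\mu_1+\dots+\mu_r
\]
do not depend on $\mu$. For $r<2n$ this is because the slopes are constant, and for
$r=2n$ because the central character is $\eta_y^n$. So $v_p(\theta_{y,i})+\mu_i$ is
independent of $\mu$, and for $C$ large
\[
v_p(\theta_{y,i+1})-v_p(\theta_{y,i})>1\qquad(1\le i<2n).
\]
Hence the $\theta_{y,i}$ are distinct, and $\Ind\theta_y$ is irreducible. Thus
$\pi_{y,p}$ is unramified and regular. Since $\pi_y\cong\pi_y^\vee\otimes\eta_y$,
the map $\theta\mapsto\eta_{y,p}(p)/\theta$ permutes the $\theta_{y,i}$. It
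reverses the order of their valuations, so it sends $\theta_{y,i}$ to
$\theta_{y,2n+1-i}$. This is the spin condition.

\medskip\noindent\textbf{Step 4: \'Etaleness.}
Let $y$ be as in Step 3. By (H1), $H^q_c(V_\mu^\vee)_y^-\ne0$. By Lemma
\ref{lem:control}(ii), $(eM^-)_y=M_y^-\ne0$. This says that
$\boldsymbol\alpha^-\equiv\boldsymbol\alpha^+\pmod{\m_\mu}$. As $\Sigma$ is
Zariski-dense, $\boldsymbol\alpha^-=\boldsymbol\alpha^+$. Now $e\mathbf T$ acts
faithfully on $eM^+\oplus eM^-$, so $e\mathbf T=\cO_\Omega$. That is,
$\sC\to\Omega$ is an isomorphism.

Let $\sC^{\Sha}$ be the set of \emph{all} points of $\sC$ that come from refined
RACARs of level $K$ satisfying Conditions \ref{cond}. It contains $x$ and every
point over $\Sigma$. By Step 2 it is very Zariski-dense: each of its points has a
basis of neighbourhoods in which it is Zariski-dense. This proves Theorem
\ref{thm:A}.\qed

\section{$p$-adic $L$-functions and comparison to existing constructions}

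Now suppose that $\pi$ is unramified at every prime, so $K^p$ is maximal and
$\eta_0=1$. Write $\sX=\sX^+\sqcup\sX^-$, according to the value at $-1$. The Amice
transform turns an $\cO_\Omega$-valued distribution on $\Z_p^\times$ into a rigid
function on $\Omega\times\sX\cong\sC\times\sX$.

\begin{definition}
Let $\cL_p^{\sC}$ be the function whose restriction to $\sC\times\sX^\pm$ is the
transform of $\Ev(\Phi^\pm)$, with $\Phi^\pm$ as in \S\ref{sec:families}.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $y\in\sC^{\Sha}$ have weight $\mu$. It is the only point of $\sC$ above $\mu$.
By Lemma \ref{lem:control}(ii), $r_\mu\spc_\mu\Phi^\pm$ therefore spans
$H^q_c(V_\mu^\vee)_y^\pm$. By (H1) and (C2), it equals
$[\omega^\pm\otimes\varphi^p\otimes\varphi_p]$ for a non-zero spherical vector
$\varphi^p\in\pi_{y,f}^p$. By (F3), $Z^{(p)}(s,\varphi^p,\chi)$ is a fixed non-zero
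multiple of $L^{(p)}(\pi_y\otimes\chi,s)$. Theorem \ref{thm:values}, applied to
$\spc_\mu\Phi^\pm$, now gives \eqref{eq:interpolation} with $c_y^\pm\ne0$, for
ramified and trivial $\chi$ alike. Rescaling $\Phi^\pm$ by constants, we may assume
$c_x^\pm=1$.

It remains to compare with $L_p(\tilde\pi_y)$. Put $d=v_p(\alpha_{y,n}^\circ)$. By
\cite[Thm.\ A]{BDW}, $L_p(\tilde\pi_y)$ has order at most $d$. For ramified $\chi$
and $j\in\Crit(\mu)$, its value at $\chi\epsilon^j$ is the right side of
\eqref{eq:interpolation} without $c_y^\pm$.

Consider the $\pm$-part of $\Ev(\spc_\mu\Phi^\pm)-c_y^\pm L_p(\tilde\pi_y)$. By
Proposition \ref{prop:growth} it has order at most $d$, and it vanishes at all
these $\chi\epsilon^j$. A distribution of order less than $r$ is zero if it vanishes
at $\chi\epsilon^j$ for $r$ consecutive integers $j$ and all but finitely many
$\chi$ \cite{AV75,Vis76}. By (C3), $d<\mu_n-\mu_{n+1}+1=\#\Crit(\mu)$. So this
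$\pm$-part is zero, as required.
\end{proof}

\end{document}
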